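# Generalized Wilson Loops Determine the String Topology of Three-Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Fröhlich and Pedrini showed that the generalized Wilson loops of $GL(n,\mathbb C)$ Chern–Simons theory take the string bracket to the Poisson or BV bracket of observables. We compute the kernel of their homomorphism, taken over all flat backgrounds, for every closed oriented manifold of dimension at most three. It is generated by the classes of positive degree that are infinitely divisible by the Euler class. These classes are central, and modulo them the homomorphism is an isomorphism onto the algebra of Wilson loops. The same holds in all dimensions when the fundamental group is finite. Both conditions are optimal: the statement fails for a nilmanifold of each dimension at least four, and for a manifold with any prescribed infinite, finitely presented fundamental group.

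## 1. Introduction

In this paper we determine how much of the string homology of Chas and Sullivan [CS] is seen by the observables of classical Chern–Simons theory. Let $M$ be a closed, connected, oriented $d$-manifold with fundamental group $\Gamma$, and let $LM$ be its space of smooth free loops. All coefficients are complex. The string homology of $M$ is $\mathcal H_*M=H_*^{S^1}(LM)$.

We first recall the setting of Cattaneo, Fröhlich and Pedrini [CFP]. A flat connection $A$ on $M\times GL(n,\mathbb C)$ is the background for a field $C$, an inhomogeneous matrix-valued form of odd total degree. The Chern–Simons action defines a differential $\delta C=\pm(\mathrm d_AC+C^2)$ on the algebra $\mathcal O_A$ of functionals of $C$, whose cohomology consists of the observables. As in [AZ], our functionals are formal power series in $C$.

The generalized Wilson loop $\mathsf h_A(C)$ is the trace of the holonomy of $A+C$. It is a basic form on $LM$, and each $a\in\mathcal H_*M$ gives an observable $W_A(a)=\int_a\mathsf h_A$. The theorem of [CFP] says that
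$$\{W_A(a);W_A(\bar a)\}=W_A(\{a;\bar a\}),$$
where the bracket on the right is the string bracket. Thus the algebra homomorphism
$$W:\ S(\mathcal H_*M)\longrightarrow \prod_{n,A}H^*_\delta\mathcal O_A$$
respects brackets. Here $S$ denotes the graded symmetric algebra.

For surfaces this goes back to Goldman [G]. Further versions of the bracket identity appear in [AZ, ATZ, NW, CV]. The identity does not say what $W$ forgets. The closest earlier result on this question is due to Berest and Ramadoss [BR]: for *simply connected* manifolds, the corresponding trace map to representation homology becomes an isomorphism as $n\to\infty$. The isomorphism statements of [NW, CV] also assume simple connectivity. In degree zero, the question is whether characters separate the conjugacy classes of $\Gamma$, which for three-manifolds follows from [HWZ]. The string topology of three-manifolds is studied in [CS, A], but we know of no earlier computation of the kernel of $W$ for them in positive degrees.

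To describe the kernel, consider the Gysin sequence
$$H_{i+2}(LM)\xrightarrow{\ \mathsf e\ }\mathcal H_{i+2}M\xrightarrow{\ u\ }\mathcal H_iM\xrightarrow{\ \mathsf m\ }H_{i+1}(LM)\xrightarrow{\ \mathsf e\ }\mathcal H_{i+1}M,$$
in which $u$ is the cap product with the Euler class. Put $\Delta=\mathsf{me}$ and
$$\mathcal N=\bigoplus_{i>0}\ \bigcap_{k\ge0}u^k\,\mathcal H_{i+2k}M .$$
This space contains the classes of positive degree carried by constant loops. It is central, since $\mathsf m\mathcal N=0$ and the string bracket is $\pm\mathsf e(\mathsf ma\bullet\mathsf m\bar a)$, with $\bullet$ the loop product. We shall see that $W$ annihilates $\mathcal N$ for every $M$. Our main result says when nothing else is lost.

**Theorem.**

1. *Suppose that $d\le3$, or that $\Gamma$ is finite. Then the kernel of $W$ is the ideal generated by $\mathcal N$. Hence the algebra generated by the generalized Wilson loops is isomorphic to $S(\mathcal H_*M/\mathcal N)$, as a super-Poisson algebra for even $d$ and as a Gerstenhaber algebra for odd $d$. This remains true if one uses only connections with finite holonomy.*
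2. *For every $d\ge4$ there is a $d$-dimensional nilmanifold for which the kernel is strictly larger.*
3. *For every infinite, finitely presented group $\Gamma$ and every $d\ge9$, there is a closed oriented $d$-manifold with fundamental group $\Gamma$ for which the kernel is strictly larger.*

So the conclusion of part 1 holds for all manifolds of dimension $d$ if and only if $d\le3$. It holds for all manifolds with fundamental group $\Gamma$ if and only if $\Gamma$ is finite. We take the compatibility with brackets from [CFP], and it plays no role in our proofs.

Sections 2 and 3 express the kernel in terms of iterated integrals and deduce the case of finite $\Gamma$ from a theorem of Chen. The main work, on three-manifolds, is done in Sections 4 and 5, with two lemmas deferred to the appendices. Section 6 contains the counterexamples, and Section 7 some further remarks.

## 2. Wilson loops and iterated integrals

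In this section we identify the forms on $LM$ that occur as Taylor coefficients of Wilson loops. Orientability is not needed here or in Section 3.

### 2.1 Observables

For a flat vector bundle $E$, let $\mathcal A=\mathcal A_E=\Omega^*(M;\operatorname{End}E)$, with its covariant differential. The algebra $\mathcal O_E$ of formal functionals is the graded dual of the Chevalley–Eilenberg complex
$$CE(\mathcal A)=\bigoplus_{k\geq0}S^k(\mathcal A[1]).$$
An observable therefore vanishes exactly when it vanishes on all cycles of this complex. Any other algebra of functionals having Taylor expansions at $C=0$ maps to $\mathcal O_E$, so our non-vanishing results apply to it as well.

We put $\mathcal K=\bigcap_A\ker W_A\subset\mathcal H_*M$. The larger space $\mathcal K^{\rm fin}$ is defined in the same way, using only connections with finite holonomy.

### 2.2 Iterated integrals

Let $CH(\mathcal A)=\bigoplus_k\mathcal A\otimes\mathcal A[1]^{\otimes k}$ be the Hochschild complex, with total differential $b$ and Connes operator $B$. Let $C^\lambda(\mathcal A)$ be its quotient by signed cyclic permutations. We call the cycles of this quotient *cyclic cycles*.

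Write $\iota$ for contraction with the generator of the rotations $R_t$ of $LM$. Write $a(t)$ for the pullback of a form $a$ by evaluation at time $t$. Chen's iterated integral, with the holonomy of $E$ inserted, is
$$\sigma(a_0[a_1|\cdots|a_k])=\int_{0\le t_1\le\dots\le t_k\le1}\operatorname{tr}\Big(a_0(0)\,\mathrm{hol}|_0^{t_1}\,\iota a_1(t_1)\cdots\iota a_k(t_k)\,\mathrm{hol}|_{t_k}^1\Big)\,\mathrm dt .$$
Put $I=\int_0^1R_t^*\iota\,\mathrm dt$. With the usual sign conventions,
$$\sigma b=\mathrm d\sigma,\qquad \sigma B=I\sigma .$$
For trivial $E$ see [GJP]. The same application of Stokes' theorem works for flat $E$, because the holonomies are parallel. The map $\tau=I\sigma$ factors through $C^\lambda(\mathcal A)$ and takes values in basic forms.

The complex $(\Omega^*(LM)[u],\mathrm d+uI)$ computes equivariant cohomology [J, GJP]. In this model a closed basic form represents its usual equivariant class, and multiplication by $u$ is dual to $u$ in the Gysin sequence. For a closed form $\eta$,
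$$\langle\mathsf ma,\eta\rangle=\pm\langle a,I\eta\rangle. \tag{1}$$

We also use Chen's concatenation formula [C1]. The untraced iterated integral of a word along a product of two paths is the sum, over all ways of cutting the word in two, of the products of the corresponding integrals along the two paths.

**Lemma 1.** *A class lies in $\mathcal K$ if and only if, for every flat bundle $E$, it pairs to zero with the character $\chi_E$ and with $\tau(x)$ for every cyclic cycle $x$ of $\mathcal A_E$. The same holds for $\mathcal K^{\rm fin}$ and bundles with finite holonomy.*

*Proof.* This is the mechanism of the Loday–Quillen–Tsygan theorem [L, §10.2]. We have $\mathsf h(C)=\sum_k\sigma(1[C|\cdots|C])$. Its constant term is $\chi_E$. On the positive-length part of $CE(\mathcal A)$ it is $\tau\circ\lambda$, where $\lambda$ is the chain map to $C^\lambda(\mathcal A)$ that sums over all cyclic orderings, with Koszul signs. So the condition is sufficient.

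Conversely, let $x$ be a cyclic cycle, and let $r$ be at least the length of every word in $x$. The algebra of $E^{\oplus r}$ is $\operatorname{Mat}_r(\mathcal A)$. Send a cyclic word $(a_1,\dots,a_k)$ to the average, under conjugation by $U(r)$, of
$$(\epsilon_{12}a_1)(\epsilon_{23}a_2)\cdots(\epsilon_{k1}a_k)\in CE(\operatorname{Mat}_r(\mathcal A)),$$
where the $\epsilon_{ij}$ are matrix units. Only cyclically adjacent factors have non-zero brackets. Each resulting term has the same shape after a permutation of the indices. We therefore obtain a chain map $j$. Only the given cyclic ordering has non-zero trace, so $\mathsf h(jx)=\tau(x)$.

Finally, $E^{\oplus r}$ is topologically trivial for suitable arbitrarily large $r$. Indeed, the Chern character of a flat bundle equals its rank, so its reduced $K$-theory class is torsion. Thus we may use $E^{\oplus r}$ as a background, and the condition is necessary. $\square$

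## 3. The kernel of $W$

In this section we reduce the Theorem to a comparison of $\mathcal K$ and $\mathcal K^{\rm fin}$ with $\mathcal N$, and we settle the case of finite fundamental group.

**Lemma 2.** *The kernel of $W$ is the ideal generated by $\mathcal K$. If only finite holonomy is allowed, it is generated by $\mathcal K^{\rm fin}$.*

*Proof.* Non-zero constants are not annihilated. Suppose that $P\in S(\mathcal H_*M/\mathcal K)$ has polynomial degree $k\ge1$ and is annihilated by all $W_A$. Choose connections $A_0,\dots,A_k$. For $J\subset\{1,\dots,k\}$, restrict the theory with background $A_0\oplus\bigoplus_{j\in J}A_j$ to block diagonal fields. Additivity of the trace and the Künneth formula give
$$P\Big(W_{A_0}+\sum_{j\in J}W_{A_j}\Big)=0\quad\text{in }\ \bigotimes_{j=0}^kH^*_\delta\mathcal O_{A_j}.$$
The alternating sum over $J$ gives $(W_{A_1}\otimes\dots\otimes W_{A_k})\widetilde P=0$, where $\widetilde P$ is the symmetric tensor corresponding to the leading term of $P$. The maps $W_A$ are jointly injective on $\mathcal H_*M/\mathcal K$, so their tensor products are jointly injective too. Hence $\widetilde P=0$, a contradiction. Direct sums preserve finite holonomy, which gives the second assertion. $\square$

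**Lemma 3.** *For every $M$ we have $\mathcal N\subset\mathcal K$. If $\Gamma$ is finite, then $\mathcal N=\mathcal K^{\rm fin}$.*

*Proof.* For a mixed complex $X$, write $X[u^{-1}]=X[u,u^{-1}]/uX[u]$, with finite sums throughout. Filtering by the power of $u^{-1}$ shows that this construction preserves quasi-isomorphisms. The connecting map
$$\partial:H^*(\Omega^*(LM)[u^{-1}])\longrightarrow H^{*-1}_{S^1}(LM),\qquad \sum_j\eta_ju^{-j}\longmapsto I\eta_0,$$
has as its image exactly the classes annihilated by some power of $u$. In positive degrees, the annihilator of this image is $\mathcal N$.

The projection $CH(\mathcal A)[u^{-1}]\to C^\lambda(\mathcal A)$ is a quasi-isomorphism [L, §2.1]. Under this identification $\tau=\partial\sigma$. Lemma 1 now gives $\mathcal N\subset\mathcal K$. It also gives $\mathcal N=\mathcal K^{\rm fin}$ in positive degrees whenever $\sigma$ is a quasi-isomorphism for some $E$ with finite holonomy.

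Let $\Gamma$ be finite, and let $E$ be the bundle of the regular representation. Then $\mathcal A=R\rtimes\Gamma$ with $R=\Omega^*(\widetilde M)$. The standard decomposition for a crossed product [GJ] is
$$HH(\mathcal A)=\Big(\bigoplus_{g\in\Gamma}HH(R,Rg)\Big)_\Gamma .$$
Likewise $LM=(\coprod_gP_g)/\Gamma$, where $P_g$ consists of the lifts of loops whose endpoints are related by $g$. On the summand $g$, the map $\sigma$ is the iterated integral on $P_g$, followed by summation over sheets. Since $\widetilde M$ is compact and simply connected, Chen's theorem for pullbacks of the free path fibration [C2] says that this integral is an isomorphism $HH(R,Rg)\cong H^*(P_g)$. So $\sigma$ is a quasi-isomorphism. In degree zero, the characters of $\Gamma$ span its class functions. $\square$

**Lemma 4.** *Both $\mathcal K$ and $\mathcal K^{\rm fin}$ are preserved by smooth maps and by transfer to finite covers. If $\Gamma$ is conjugacy separable, they are also preserved by projection to any component of $LM$.*

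*Proof.* We use Lemma 1. Bundles and cyclic cycles can be pulled back, which proves the first assertion.

For a finite cover $f:M'\to M$, there is a block diagonal inclusion $\mathcal A_{E'}\subset\mathcal A_{f_*E'}$. It sums characters and iterated integrals over the closed lifts of a loop, and this operation is dual to the transfer.

Finally, the inclusion $\mathcal A_E\subset\mathcal A_{E\otimes E''}$ multiplies iterated integrals by $\chi_{E''}$. By conjugacy separability, linear combinations of characters of finite quotients take arbitrary values on any finite set of conjugacy classes. $\square$

In particular, each of the equalities $\mathcal K=\mathcal N$ and $\mathcal K^{\rm fin}=\mathcal N$ passes to homotopy retracts.

## 4. A special feature of three dimensions

In this section we construct the iterated integrals that will detect string homology. On a three-manifold, products of forms of degree at least two vanish. Thus *every word in closed forms of degree at least two is a Hochschild cycle*. We show that finite covers supply enough such forms.

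We use the following facts about a closed oriented three-manifold.

- It is a connected sum of aspherical manifolds, spherical space forms and copies of $S^1\times S^2$ [AFW].
- Its fundamental group is conjugacy separable [HWZ]. Applied to finite covers, this gives the same property for all subgroups of finite index.
- Every centralizer $Z(g)\subset\Gamma$ is finitely generated. For irreducible manifolds this follows from the description of centralizers in [AFW, §2.5]. In a free product, the centralizer of a non-trivial element is either infinite cyclic or a centralizer in a conjugate of a factor.

By residual finiteness, each $Z(g)$ is also *separable*, that is, an intersection of subgroups of finite index.

For the rest of this section, $\Gamma$ is infinite and $M$ is neither $S^1\times S^2$ nor $\mathbb{RP}^3\#\mathbb{RP}^3$. Then either $M$ is aspherical, or $\Gamma$ is a non-trivial free product other than $\mathbb Z/2*\mathbb Z/2$. We write $M_H$ for the cover belonging to a subgroup $H\subset\Gamma$.

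### 4.1 The homology of the loop space

Put $\Pi=H_2(\widetilde M)$, and let $L_*M$ be the based loop space. Since $\widetilde M$ has the homotopy type of a wedge of two-spheres, the Bott–Samelson theorem gives
$$U_q:=H_q(L_*M)=\Pi^{\otimes q}\otimes\mathbb C\Gamma .$$
Here $\Gamma$ acts diagonally, by conjugation on the last factor. Let $V_q=(U_q)_\Gamma$ be the coinvariants. The Serre spectral sequence of the evaluation map $LM\to M$ has second page $H_p(M;U_q)$.

**Lemma 5.** *Let $q\ge1$.*

*(a) The modules $\Pi$ and $U_q$ are projective over every free subgroup $H\subset\Gamma$ of infinite index.*

*(b) $H_3(M;U_q)=0$, and the natural map $V_{q+1}=(\Pi\otimes U_q)_\Gamma\to H_2(M;U_q)$ is an isomorphism.*

*(c) $H_1(M;U_q)=0$ for $q\ge2$. For $q=1$, only the component of contractible loops can contribute.*

*Proof.* There is nothing to prove if $M$ is aspherical, so assume that $\Gamma$ is a free product. Recall that the tensor product of a projective module over a group with any module is projective.

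The open manifold $M_H$ is homotopy equivalent to a two-complex. So $\Pi$ is a third syzygy of the trivial $H$-module, which has projective dimension at most one. This proves (a).

Cut $M$ along the spheres of its prime decomposition and along one non-separating sphere in each summand $S^1\times S^2$. Their preimage $\Sigma$ cuts $\widetilde M$ into punctured three-spheres and punctured contractible manifolds. Hence $H_2(\widetilde M,\Sigma)=0$, and
$$0\to H_3(\widetilde M,\Sigma)\to H_2(\Sigma)\to\Pi\to0$$
is exact. The first two modules have as bases the compact pieces and the spheres. Their stabilizers are finite, so both modules are projective. Consequently $H_p(\Gamma;U_q)=0$ for $p\ge2$ and $q\ge1$.

By the prime decomposition, $H_4(\Gamma;U)=0$ for every complex $\Gamma$-module $U$. The spectral sequence of the universal cover therefore gives an exact sequence
$$0\to H_1(\Gamma;\Pi\otimes U)\to H_3(M;U)\to H_3(\Gamma;U)\to(\Pi\otimes U)_\Gamma\to H_2(M;U)\to H_2(\Gamma;U)\to0 .$$
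Taking $U=U_q$ gives the isomorphism in (b). By Poincaré duality, $H_3(M;U_q)=U_q^\Gamma$. This vanishes by (a), applied to an infinite cyclic subgroup.

Taking $U=U_{q-1}$ embeds $H_1(M;U_q)$ in $U_{q-1}^\Gamma$, compatibly with the decomposition into conjugacy classes. This proves (c), since all non-trivial conjugacy classes of our free product are infinite. $\square$

### 4.2 Passing to finite covers

For a normal subgroup $K\subset\Gamma$ of finite index, there is a natural map
$$U_q\longrightarrow U_q^K:=H_2(M_K)^{\otimes q}\otimes\mathbb C[\Gamma/K].$$

**Proposition 6.** *Let $p\in\{2,3\}$ and $q\ge0$. Every non-zero $v\in H_p(M;U_q)$ has non-zero image in $H_p(M;U_q^K)$ for some $K$.*

*Proof.* If $p=3$, then $q=0$ by Lemma 5 and $v\in(\mathbb C\Gamma)^\Gamma$. The assertion follows from residual finiteness.

*The case $p=2$, $q=0$.* We have $H_2(M;\mathbb C\Gamma)=\bigoplus_{[g]}H_2(M_{Z(g)})$. Choose a non-zero component $v_g$ of $v$, and put $Z=Z(g)$.

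We first find a subgroup $\Lambda\supset Z$ of finite index such that $v_g$ survives in $H_2(M_\Lambda)$. If $Z$ has finite index, take $\Lambda=Z$. Otherwise apply Lemma A of Appendix A to a compact set carrying $v_g$. We get $Y$ and $K$, and $v_g$ comes from a non-zero class in $H_2(Y)$. The transfer of this class to $Y_K$ is non-zero and remains so in $M_K$. The cover $M_{Z\cap K}\to M_Z$ is the pullback of $M_K\to M_{ZK}$. By naturality of the transfer, $\Lambda=ZK$ will do.

Next we control centralizers in finite quotients, by an argument of Minasyan [M]. Let $x_i$ represent the non-trivial cosets $\Lambda x_i$. No $x_igx_i^{-1}$ is conjugate to $g$ by an element of $\Lambda$, since $Z\subset\Lambda$. As $\Lambda$ is conjugacy separable, this remains true modulo some normal subgroup $K'$ of finite index in $\Gamma$, contained in $\Lambda$. It follows that the preimage $Z'\subset\Gamma$ of the centralizer of $gK'$ lies in $\Lambda$.

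Shrink $K'$ so that the finitely many conjugacy classes occurring in $v$ remain distinct in $\Gamma/K'$. The component at $[gK']$ of the image of $v$ is then the image of $v_g$ in $H_2(M_{Z'})$. It is non-zero because $Z\subset Z'\subset\Lambda$.

*The case $p=2$, $q\ge1$.* Here $\Gamma$ is a free product. Poincaré duality identifies $H_2(M;U)$ with $H^1(\Gamma;U)$, naturally in $U$. By Lemma 5(a) and Lemma B of Appendix B, $v$ restricts non-trivially to $\langle g\rangle$ for some hyperbolic element $g$. It therefore restricts non-trivially to $Z=Z(g)$, which is infinite cyclic, separable and of infinite index.

Now $H^1(Z;U)\cong U_Z$, naturally in $U$. So it suffices to show that an element $w\in U_q$ which is non-zero in $(U_q)_Z$ remains non-zero in some $(U_q^K)_Z$.

The module $\Pi$ is a direct summand of a free $\mathbb CZ$-module. Hence there are $Z$-linear maps $\phi_1,\dots,\phi_q:\Pi\to\mathbb CZ$ with
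$$(\phi_1\otimes\dots\otimes\phi_q\otimes1)w\ne0\quad\text{in }\ \mathbb C[Z^q\times\Gamma]_Z. \tag{2}$$
Put $\bar Z=Z/(Z\cap K)$. For all sufficiently small $K$, the element (2) remains non-zero in $\mathbb C[\bar Z^q\times\Gamma/K]_Z$. To see this, represent each orbit by its point with first coordinate $1$, and use residual finiteness.

Since $H^3(Z;\mathbb CZ)=0$, each $\phi_j$ is induced by a $Z$-equivariant two-cocycle on $\widetilde M$ with values in $\mathbb CZ$. Represent the finitely many elements of $\Pi$ occurring in $w$ by cycles. Choose $Y\subset M_Z$ as in Lemma A, containing their images. Reducing the cocycles modulo $Z\cap K$ gives $\bar Z$-linear maps $H_2(Y_K)\to\mathbb C\bar Z$. For small $K$, Lemma A and Maschke's theorem allow us to extend them to $\bar Z$-linear maps
$$\bar\phi_j:H_2(M_K)\to\mathbb C\bar Z .$$
Then $\bar\phi_1\otimes\dots\otimes\bar\phi_q\otimes1$ sends the image of $w$ in $(U_q^K)_Z$ to the non-zero reduction of (2). $\square$

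### 4.3 Pairing with iterated integrals

Let $E_*$ be the fibre of $E$ at the base point, and let $\omega_1,\dots,\omega_q\in\mathcal A_E$ be closed two-forms. Their untraced iterated integral is a closed $q$-form on $L_*M$. Its periods define a $\Gamma$-equivariant map
$$\theta=\theta_{\omega_1,\dots,\omega_q}:U_q\to\operatorname{End}E_* ,$$
which for $q=0$ is the holonomy. By the concatenation formula,
$$\theta(\beta_1\cdots\beta_q)=\pm\,\theta_{\omega_1}(\beta_1)\cdots\theta_{\omega_q}(\beta_q),\qquad\beta_i\in U_1. \tag{3}$$
Here and below, unspecified signs depend only on the degrees. On $\Pi\subset U_1$, the map $\theta_\omega$ is integration of $\omega$ over spheres.

**Corollary 7.** *For $v$ as in Proposition 6, there are a bundle $E$ with finite holonomy, closed two-forms $\omega_1,\dots,\omega_q$ and a closed $p$-form $\omega_0$ in $\mathcal A_E$ such that $\langle\theta_*v,\omega_0\rangle\ne0$.*

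*Proof.* Choose $K$ as in Proposition 6, and let $E$ be the direct image of the trivial line bundle on $M_K$. Closed forms on $M_K$ give diagonal elements of $\mathcal A_E$. For such forms and for $y_j\in\Pi$,
$$\theta(y_1\cdots y_q\,g)=\pm D_1(y_1)\cdots D_q(y_q)\rho(g).$$
Here $\rho$ is the regular representation of $\Gamma/K$, and $D_j(y)$ is the diagonal matrix of the periods of $\omega_j$ on the translates of $y$. These maps factor through $U_q^K$, and as the forms vary they separate its points. By Maschke's theorem, they embed $U_q^K$ as a direct summand in a finite sum of copies of $\operatorname{End}E_*$. So some $\theta_*v\in H_p(M;\operatorname{End}E)$ is non-zero. It pairs non-trivially, through the trace, with some closed form $\omega_0$. $\square$

Let $F_p$ be the Serre filtration of $H_*(LM)$. No differential enters the columns $p=2,3$. For these $p$, a class $z\in F_pH_{p+q}(LM)$ thus has a *symbol* $v\in H_p(M;U_q)$, which vanishes exactly when $z\in F_{p-1}$. For $\omega_0$ of degree $p$,
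$$\langle z,\sigma(\omega_0[\omega_1|\cdots|\omega_q])\rangle=\pm\langle\theta_*v,\omega_0\rangle. \tag{4}$$
Indeed, represent $z$ over the $p$-skeleton of a smooth triangulation of $M$. The form vanishes over the $(p-1)$-skeleton, so we may compute relative to that skeleton. Over each $p$-simplex, trivialize the fibration and the flat bundle. The factor $\omega_0(0)$ takes up all base directions, and the other factors integrate along the fibre to $\theta$.

For $w\in V_q$ with $q\ge2$, put $w(\omega_1,\dots,\omega_q)=\operatorname{tr}\theta(w)$. By Lemma 5(b) and Corollary 7, *these numbers determine $w$*, even if only finite holonomy is used. If $z\in F_2H_{q+1}(LM)$ has symbol $w\in V_q\cong H_2(M;U_{q-1})$, then (4) reads
$$\langle z,\sigma(\omega_1[\omega_2|\cdots|\omega_q])\rangle=\pm\,w(\omega_1,\dots,\omega_q). \tag{5}$$

The space $V_q$ is the cyclic tensor product over $\mathbb C\Gamma$ of $q$ copies of $U_1$. It carries the operators
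$$t(\beta_1\cdots\beta_q)=(-1)^{q-1}\beta_q\beta_1\cdots\beta_{q-1},\qquad N=1+t+\dots+t^{q-1}.$$
Let $w\mapsto\overline w$ be the surjection $V_q\to F_0H_q(LM)$. The two orders of concatenation are freely homotopic, so $\overline{tw}=\overline w$. From (1), (3) and $I\sigma=\sigma B$ we obtain
$$\langle\Delta\overline w,\sigma(\omega_1[\omega_2|\cdots|\omega_q])\rangle=\pm\,(Nw)(\omega_1,\dots,\omega_q). \tag{6}$$
Thus $\Delta\overline w=0$ implies $Nw=0$, and then $q\overline w=\overline{Nw}=0$. We have shown that
$$\Delta\text{ is injective on }F_0H_q(LM)\text{ for }q\ge2. \tag{7}$$

## 5. An embedding of $S(\mathcal H_*M/\mathcal N)$ into the observables

In this section we prove part 1 of the Theorem. By Lemmas 2 and 3, it remains to show that $\mathcal K^{\rm fin}\subset\mathcal N$ when $d\le3$ and $\Gamma$ is infinite. A manifold is a retract of its product with a torus, so we may assume that $d=3$. In degree zero, $\mathcal K^{\rm fin}$ vanishes by conjugacy separability.

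Let $a\in\mathcal K^{\rm fin}$ have degree $i>0$. The proof has four steps. In the first three, $M$ is as in Section 4.

**Step 1.** *We have $\mathsf ma=0$.*

Put $z=\mathsf ma\in H_{i+1}(LM)$. By Lemma 1 and (1), $z$ pairs to zero with $\sigma(x)$ for every Hochschild cycle $x$ over a bundle with finite holonomy. Apply (4) and Corollary 7, first with $p=3$ and then with $p=2$. We find that $z\in F_1$. If $i\ge2$, Lemma 5(c) gives $z\in F_0$.

If $i=1$, Lemma 5(c) gives the same conclusion except on the component of contractible loops, to which we now restrict. The map $\mathsf e$ is onto in degree one. The first homology of this component is spanned by families of constant loops, which $\Delta$ annihilates, and by the image of $\Pi$. So $z=\Delta\overline y$ for some $y\in\Pi$.

Reversal of loops is a map over $M$ that acts by $-1$ on $\Pi$ and anticommutes with $\Delta$. It therefore fixes $z$, but acts by $-1$ on $F_1/F_0$, a subquotient of $H_1(M;\Pi)$. So $z\in F_0$ in this case too.

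Since $\Delta z=\mathsf{mem}\,a=0$, (7) gives $z=0$.

**Step 2.** *On $H_j(LM)$ with $j\ge4$, we have $\ker\Delta=\operatorname{im}\Delta$.*

Let $z\in H_j(LM)$ satisfy $\Delta z=0$, and put $q=j-1$. By Lemma 5(b), $z$ lies in $F_2$ and has a symbol $w\in V_q$. For closed two-forms,
$$b\big(1[\omega_1|\cdots|\omega_q]\big)=\pm\Big(\omega_1[\omega_2|\cdots|\omega_q]-(-1)^{q-1}\omega_q[\omega_1|\cdots|\omega_{q-1}]\Big).$$
The image of this chain under $\sigma$ is exact. By (5), it follows that $tw=w$. By (5) and (6), the symbol of $\Delta\overline w$ is $\pm Nw=\pm qw$. For the appropriate sign, $z\mp q^{-1}\Delta\overline w$ therefore lies in $F_1$, which equals $F_0$ by Lemma 5(c). This class is annihilated by $\Delta$, so it vanishes by (7).

**Step 3.** *We have $a\in\mathcal N$.*

By Step 1, $a=ua_1$ for some $a_1\in\mathcal H_{i+2}M$. The class $\mathsf ma_1$ has degree $i+3\ge4$ and is annihilated by $\Delta$. By Step 2 it equals $\mathsf{me}\,z$ for some $z$. Replacing $a_1$ by $a_1-\mathsf ez$, we obtain $a=ua_1$ and $\mathsf ma_1=0$. Repeating this argument shows that $a$ is divisible by every power of $u$.

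**Step 4.** *The two remaining manifolds.*

By Lemma 4, we may assume that $a$ lies in a single component of $LM$.

Let $M=S^1\times S^2$, and let $\vartheta$ and $\omega$ be volume forms on the factors. By Chen's theorem, $\sigma$ identifies $H^*(LS^2)$ with the Hochschild homology of $\mathbb C[\omega]/(\omega^2)$. In the normalized complex, the only non-zero differentials are those displayed in Step 2, for even $q$. So the homology has the basis
$$1,\qquad x_k=\omega[\underbrace{\omega|\cdots|\omega}_{2k}],\qquad Bx_k\qquad(k\ge0).$$

Each component of $LM$ is homotopy equivalent to $S^1\times LS^2$. Its cohomology is spanned by the classes $\sigma(x)$ and $\sigma(\vartheta x)$, where $x$ runs through this basis and $\vartheta$ multiplies the first letter. Hence $\mathsf ma=0$. The basis also shows that the $\Delta$-homology of $LS^2$ is concentrated in degree zero. By the Künneth formula, that of $LM$ is concentrated in degrees at most one. So Step 3 applies.

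Finally, let
$$M=\mathbb{RP}^3\#\mathbb{RP}^3=(S^1\times S^2)/\big((\zeta,x)\sim(\bar\zeta,-x)\big),$$
and let $a$ lie in the component of an element $g$ of the infinite dihedral group $\Gamma$. If $g$ is a translation, then $2a$ is the image of the transfer of $a$ to $S^1\times S^2$. By Lemma 4 and the preceding case, $a\in\mathcal N$.

If $g$ is a reflection, then $Z(g)=\langle g\rangle$, and its component of $LM$ is also a component of $L(M_{\langle g\rangle})$. The composite $M_{\langle g\rangle}\to M\to\mathbb{RP}^2$ is a line bundle. So the projection $M\to\mathbb{RP}^2$ identifies the equivariant homology of our component with that of the non-trivial component of $L\mathbb{RP}^2$, compatibly with $u$. Lemmas 3 and 4 give $a\in\mathcal N$. This completes the proof of part 1. $\square$

## 6. String homology that no Wilson loop detects

In this section we prove parts 2 and 3. In each case we construct a class $a\in\mathcal K$ with $\mathsf ma\ne0$. Such a class does not lie in $\mathcal N$, nor therefore in the ideal it generates.

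### 6.1 A four-dimensional nilmanifold

Define $J$ on $\mathbb R^3$ by $Je_3=e_2$, $Je_2=e_1$ and $Je_1=0$. Let $M$ be the mapping torus of $T=\exp(2J)\in SL(3,\mathbb Z)$, acting on $\mathbb T^3$. It is an oriented nilmanifold.

For $g,v\in\mathbb Z^3$, let $a(g,v)\in\mathcal H_1M$ be the class of the family of straight loops $t\mapsto sv+tg$ in the fibre, parametrized by $s\in\mathbb R/\mathbb Z$. Moving the fibre once around the base shows that
$$a(Tg,Tv)=a(g,v). \tag{8}$$
Put $a=a(e_2,e_1)$. The centralizer of $e_2$ is $\mathbb Z^3$, so its component of $LM$ is homotopy equivalent to $\mathbb T^3$. Under this equivalence $\mathsf ma=\pm e_1\wedge e_2\ne0$.

Let $x$ be a cyclic cycle of some $\mathcal A_E$. We claim that
$$\langle a(g,v),\tau(x)\rangle=\sum_\chi\chi(g)P_\chi(g,v), \tag{9}$$
where $\chi$ runs over finitely many distinct homomorphisms $\mathbb Z^3\to\mathbb C^\times$, and $P_\chi$ is polynomial in $g$ and linear in $v$.

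To prove this, split $E|_{\mathbb T^3}$ into the generalized eigenbundles of its monodromy. Each has a trivialization in which the connection form is constant, and is the sum of a scalar part and a commuting nilpotent part. The algebra of constant block diagonal forms includes quasi-isomorphically into $\Omega^*(\mathbb T^3;\operatorname{End}E)$. Indeed, filtering by flat line bundles reduces this to two facts: constant forms compute $H^*(\mathbb T^3)$, and a non-trivial flat line bundle on a torus is acyclic.

We may thus replace the restriction of $x$ by a cyclic cycle of constant block diagonal forms. In each block, the scalar parts of the holonomies multiply to $\chi(g)$. All other factors are polynomial in $g$. This proves (9).

Expansions of the form (9) are unique. By (8), $T$ permutes the characters that occur. Some positive power of $T$ therefore fixes each of them, and leaves each polynomial $P=P_\chi$ invariant. Since $e^{sJ}$ is polynomial in $s$, it follows that
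$$P(e^{sJ}g,e^{sJ}v)=P(g,v)\qquad(s\in\mathbb R,\ g,v\in\mathbb R^3).$$
Take $g=-e_2+\varepsilon e_3$, $v=e_2$ and $s=2/\varepsilon$. We get
$$P(e_2+\varepsilon e_3,e_2)+\frac2\varepsilon\,P(e_2+\varepsilon e_3,e_1)=P(-e_2+\varepsilon e_3,e_2).$$
Multiplying by $\varepsilon$ and letting $\varepsilon\to0$ gives $P(e_2,e_1)=0$. So $a\in\mathcal K$ by Lemma 1. Since $M$ is a retract of $M\times\mathbb T^{d-4}$, part 2 follows. $\square$

### 6.2 An arbitrary infinite fundamental group

Let $\Gamma$ be infinite and finitely presented. We first choose a finitely presented $\mathbb C\Gamma$-module $\mathcal P$, with a generator $y$ and an element $c\notin\mathbb Cy$.

(i) If some $g\in\Gamma$ has infinite order, take one generator $y$ and the relation $(g-1)^2y=0$. Put $c=(g-1)y$. This module is induced from a two-dimensional $\langle g\rangle$-module with basis $y,c$, and $g^ky=y+kc$.

(ii) If $\Gamma$ is a torsion group with generators $s_1,\dots,s_l$, take generators $y,c,f_1,\dots,f_l$ and the relations
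$$s_ic=c,\qquad c=\sum_i(s_i-1)f_i .$$
If $c$ vanished, there would be a non-zero $\xi\in\mathbb C\Gamma$ with $\xi s_i=\xi$ for all $i$. This is impossible, since $\Gamma$ is infinite. As $y$ generates a separate free summand, $c\notin\mathbb Cy$.

**The manifold.** Start with a finite two-complex with fundamental group $\Gamma$. Wedge on a two-sphere for each generator of $\mathcal P$, and attach a three-cell for each relation. Call the result $X_0$, and let $S_y$ be the sphere belonging to $y$. With two further two-spheres $S_\alpha$ and $S_\beta$, put
$$D=S_y\times(S_\alpha\vee S_\beta),\qquad X=X_0\cup_{S_y}D.$$
Then $\pi_1X=\Gamma$ and
$$H_2(\widetilde X)=H_2(\widetilde X_0)\oplus\mathbb C\Gamma\alpha\oplus\mathbb C\Gamma\beta,\qquad\mathcal P\subset H_2(\widetilde X_0).$$
Embed a four-dimensional simplicial model of $X$ in $\mathbb R^d$, where $d\ge9$. Let $M$ be the double of a smooth regular neighbourhood. Then $\pi_1M=\Gamma$, and $X$ is a homotopy retract of $M$.

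Regard spherical classes as elements of degree one in the Pontryagin algebra $R=H_*(L_*M)$, on which $\Gamma$ acts by conjugation. The product structure of $D$ gives
$$\alpha y+y\alpha=0,\qquad\beta y+y\beta=0. \tag{10}$$
Put $w=(\alpha c+c\alpha)\beta$. Let $\overline w$ be its image in $H_3(LM)$, and let $a=\mathsf e\overline w$.

**The class $\mathsf ma$ is non-zero.** Lift $D$ to $\widetilde X$ at the base point. Choose small discs in $S_\alpha$ and $S_\beta$, away from the wedge point. Their products with $S_y$ support two cohomology classes on $\widetilde X$, which read off the coefficients of $\alpha$ and $\beta$. Choose a third class that takes the value $1$ on $c$, and vanishes on $y$ and on all translates of $\alpha$ and $\beta$. This class vanishes on a neighbourhood of $D$.

The retraction $\widetilde M\to\widetilde X$ is proper. The pullbacks of the three classes are therefore represented by closed two-forms $\omega_\alpha,\omega_\beta,\omega_c$ with pairwise disjoint supports, the first two supports being compact. In particular, $x=\omega_\alpha[\omega_c|\omega_\beta]$ is a Hochschild cycle on $\widetilde M$.

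The sum of the deck translates of $\sigma(x)$ is locally finite. It defines a closed form $\eta$ on the component $\Gamma\backslash L\widetilde M$ of $LM$. By the concatenation formula,
$$\langle\Delta\overline w,\eta\rangle=\pm\sum_{\gamma\in\Gamma}\langle\gamma w,\sigma(Bx)\rangle=\pm1,$$
since only $\gamma=1$ and the word $\alpha c\beta$ contribute. So $\mathsf ma=\Delta\overline w\neq0$.

**The class $a$ lies in $\mathcal K$.** Let $x'$ be a cyclic cycle over a flat bundle of finite rank. Let $f:R\to\mathbb C$ be integration of $\tau(x')$. By the concatenation formula, the bilinear form $f(rr')$ has finite rank. So the translates of $f$ span a finite-dimensional $R$-module. Its annihilator $\mathcal J$ is a two-sided ideal of finite codimension, and $f(\mathcal J)=0$. Moreover, $f$ vanishes on graded commutators, because it factors through $H_*(LM)$.

In case (i), put $y_k=g^kyg^{-k}=y+kc$ and $\beta_k=g^k\beta g^{-k}$. Using (10) and its conjugates, we find
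$$k\,f\big((\alpha c+c\alpha)\beta_k\big)=f\big((\alpha y_k+y_k\alpha)\beta_k\big)=f\big(\alpha(y_k\beta_k+\beta_ky_k)\big)=0 .$$
So the sequence $f((\alpha c+c\alpha)\beta_k)$ vanishes for $k>0$. It satisfies the linear recurrence given by the characteristic polynomial of conjugation by $g$ on $R/\mathcal J$. That polynomial has non-zero constant term. Hence the sequence also vanishes at $k=0$, which means that $f(w)=0$.

In case (ii), $\Gamma$ acts on $R/\mathcal J$ through a finite group, by Schur's theorem that finitely generated complex linear torsion groups are finite. Averaging the relation $c=\sum(s_i-1)f_i$ gives $c\in\mathcal J$. Again $f(w)=0$.

By Lemma 1, $a\in\mathcal K$. This proves part 3. $\square$

## 7. Outlook

We close with a limitation of the Theorem and two questions.

**Other observables.** Part 1 cannot be strengthened to an isomorphism onto all observables. Let $M$ be a closed hyperbolic three-manifold. Centralizers of non-trivial elements are cyclic, so the non-contractible loops contribute to $\mathcal H_*M$ only in degree zero. The contractible loops contribute $H_*(M\times BS^1)$, whose positive-degree part lies in $\mathcal N$. Hence the image of $W$ is concentrated in degree zero. But $\int_M\operatorname{tr}C$ is an observable of degree two. It is non-zero on the Chevalley–Eilenberg cycle given by a volume form times the identity matrix.

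**Higher dimensions.** The bound $d\ge9$ in part 3 comes from general position. We have not determined the least possible dimension for a given group. It would also be interesting to know which aspherical manifolds satisfy $\mathcal K=\mathcal N$. Section 6.1 shows that linearity and conjugacy separability of the fundamental group are not enough.

## Appendix A. Connected complements in finite covers

In this appendix we prove the covering lemma used in Proposition 6.

**Lemma A.** *Let $M$ be a closed oriented three-manifold, and let $Z\subset\Gamma$ be finitely generated, separable and of infinite index. Every compact subset of $M_Z$ lies in a compact connected three-dimensional submanifold $Y$ with the following property. For all sufficiently small normal subgroups $K\subset\Gamma$ of finite index, the preimage $Y_K\subset M_{Z\cap K}$ of $Y$ embeds in $M_K$, and $H_2(Y_K)\to H_2(M_K)$ is injective.*

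*Proof.* Choose $Y$ containing the given set, such that $\pi_1Y\to Z$ is onto. Enlarge it so that no complementary component has compact closure. Its preimage $\widetilde Y\subset\widetilde M$ is connected.

As in Scott [S], $Y$ embeds in $M_\Lambda$ for some subgroup $\Lambda\supset Z$ of finite index. Indeed, take a compact subset of $\widetilde M$ projecting onto $Y$. Only finitely many deck transformations move it to meet itself, and we choose $\Lambda$ to omit those that are not in $Z$.

The preimage in $\widetilde M$ of $Y\subset M_\Lambda$ has the components $\ell\widetilde Y$ with $\ell\in\Lambda/Z$. In any cover of $M_\Lambda$, call the components of the preimage of $Y$ *pieces*, and call the closures of the complementary components *gaps*.

Every gap adjacent to $\widetilde Y$ is adjacent to another piece. Otherwise its image in $M_Z$ would have boundary contained in $\partial Y$. This image covers a compact gap of $M_\Lambda$. The covering has finite degree, because the boundary upstairs is compact and non-empty. The image would thus be a compact complementary component of $Y$, which we have excluded.

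There are finitely many $Z$-orbits of gaps adjacent to $\widetilde Y$. For a representative of each, choose a second adjacent piece $\ell_j\widetilde Y$. By separability, every sufficiently small $K$ lies in $\Lambda$ and satisfies $\ell_j\notin KZ$ for all $j$. The pieces of $M_K$ are indexed by $\Lambda/KZ$ and are permuted transitively by the deck group $\Lambda/K$. One of them is $Y_K$. By our choice of $K$, every gap of $M_K$ meets at least two pieces.

Consider the finite connected incidence graph of pieces and gaps. Choose two pieces $Y',Y''$ at maximal distance. Every piece other than $Y'$ is joined to $Y''$ by a shortest path avoiding $Y'$, and every gap meets a piece other than $Y'$. So the complement of $Y'$ is connected. By transitivity, the complement of $Y_K$ is connected too.

It follows that $H_3(M_K,Y_K)$ is spanned by the image of the fundamental class. The exact sequence of the pair gives the asserted injectivity. $\square$

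## Appendix B. Restriction of cocycles to cyclic subgroups

In this appendix $\Gamma=\Gamma_1*\Gamma_2$ is a non-trivial free product other than $\mathbb Z/2*\mathbb Z/2$. An element is *hyperbolic* if it fixes no vertex of the Bass–Serre tree. The centralizer of such an element is infinite cyclic.

**Lemma B.** *Let $U$ be a $\mathbb C\Gamma$-module that is projective over every finitely generated free subgroup of infinite index. If a class in $H^1(\Gamma;U)$ vanishes on $\langle g\rangle$ for every hyperbolic $g$, then it is zero.*

*Proof.* We first consider a finitely generated free group $H$ and a cocycle $c:H\to\mathbb CH$ that is a coboundary on each cyclic subgroup. Let $f(x)$ be the coefficient of $1$ in $c(x)$. Then $f(xy)-f(x)$ is the coefficient of $1$ in $xc(y)$. So $f$ changes along only finitely many edges of the Cayley tree, and it is constant on each branch outside a large ball.

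Let $y\ne1$ and write $c(y)=(y-1)\xi$. Then $c(y^k)=(y^k-1)\xi$, so $f(xy^k)$ has the same limit as $k\to+\infty$ and as $k\to-\infty$. Any two branches are joined by a line of this form, since a reduced word can be prolonged to a cyclically reduced one. Hence $f$ differs from a constant by a finitely supported function $f_0$, and $c$ is the coboundary of $\sum_xf_0(x)x^{-1}$. Since $H$ is finitely generated, the same conclusion holds for cocycles with values in free modules, and then in projective ones.

Now let $c:\Gamma\to U$ represent the given class. For hyperbolic $g$, the operator $g-1$ is injective on $U$, because $U$ is projective over $\langle g\rangle$. So there is a unique $\xi_g$ with $c(g)=(g-1)\xi_g$. Moreover, $\xi_{g^k}=\xi_g$ for $k\ne0$.

Any two hyperbolic elements $g,g'$ have non-trivial powers generating a free subgroup $H$ of infinite index whose non-trivial elements are all hyperbolic. Indeed, if their axes share a ray, they have a common power, since edge stabilizers are trivial. The cyclic group it generates has infinite index, as $\Gamma$ is not virtually cyclic. Otherwise ping-pong gives a free group of rank two consisting of hyperbolic elements and the identity, and squaring its generators makes the index infinite.

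By the first part of the proof, $c|_H$ is a coboundary. Hence $\xi_g=\xi_{g'}$. After subtracting a coboundary, we may thus assume that $c$ vanishes on all hyperbolic elements.

For $\gamma\in\Gamma$ and hyperbolic $g$, put $g'=\gamma g\gamma^{-1}$. The cocycle identity applied to $g'\gamma=\gamma g$ gives $g'c(\gamma)=c(\gamma)$. Since $g'-1$ is injective, $c(\gamma)=0$. $\square$
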